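\documentclass[oneside]{amsart}
\usepackage{amssymb}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\begin{document}

\title{Multiplicative Monotonic Convolution by Factorization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Bercovici's composition formula for multiplicative
monotonic convolution, for arbitrary distributions and centering constants.
The formula is read off from a factorization of $1-zx_{1}x_{2}$ into three
factors. The argument needs no operator model, no approximation, and no
expansion into mixed moments.
\end{abstract}

\maketitle

\section{Introduction}

Let $\mathfrak{A}$ be a complex algebra with unit, and let $\varphi$ be a
linear functional on $\mathfrak{A}$ with $\varphi(1)=1$. Following Muraki
\cite{Mu1}, two subalgebras $\mathfrak{A}_{1},\mathfrak{A}_{2}$, possibly
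without unit, are called \emph{monotonically independent} if
\begin{enumerate}
\item $aba'=\varphi(b)aa'$, and
\item $\varphi(bab')=\varphi(b)\varphi(a)\varphi(b')$
\end{enumerate}
whenever $a,a'\in\mathfrak{A}_{1}$ and $b,b'\in\mathfrak{A}_{2}\cup\{1\}$. By
linearity, both identities then hold for all
$b,b'\in\mathbb{C}1+\mathfrak{A}_{2}$. Two elements of $\mathfrak{A}$ are
monotonically independent if the algebras spanned by their positive powers
are.

Write $\mathfrak{M}$ for the set of linear functionals $\mu$ on
$\mathbb{C}[X]$ with $\mu(1)=1$. Each $x\in\mathfrak{A}$ has a distribution
$\mu_{x}\in\mathfrak{M}$, given by $\mu_{x}(p)=\varphi(p(x))$. Bercovici
\cite{Be} defined \emph{multiplicative monotonic convolution} on
$\mathfrak{M}\times\mathbb{C}$ by the rule
\[
(\mu_{x_{1}},c_{1})\circlearrowright(\mu_{x_{2}},c_{2})
=(\mu_{x_{1}x_{2}},c_{1}c_{2}),
\]
where $x_{1}-c_{1}$ and $x_{2}-c_{2}$ are monotonically independent. The
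choices $c_{j}=1$ and $c_{j}=\varphi(x_{j})$ give two operations on
$\mathfrak{M}$, denoted $\circlearrowright$ and $\circlearrowright_{0}$,
respectively.

The main theorem of \cite{Be} (Theorem 2.2 of the arXiv version) expresses
this convolution as a composition of power series. It is proved there by a
calculation with shift operators, which is combined with a theorem of
Haagerup \cite{Haa} and a density argument. The simplest earlier proof that we
know is due to Franz \cite[Theorem 4.1]{Fr1}, and is written for bounded
operators and $c_{1}=1$. It expands the $n$th power of the product as a sum
over the compositions of $n$, evaluates every word by repeated use of (1) and
then (2), regroups the resulting triple sum, and sums a geometric series. Popa
\cite[Section 3]{Po} and Schlei{\ss}inger \cite[Section 4]{Sc} use this scheme
for operator-valued variables. Hasebe \cite[Section 3]{Has} derives a
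generalization from the theory of conditionally free convolution.

We will replace the expansion, the evaluation of words, and the resummation by
one identity, formula (\ref{eq:factor}) below. It writes $1-zx_{1}x_{2}$ as the
product of three factors. The last two involve only $x_{1}$ and only $x_{2}$,
respectively. The first differs from $1$ by an element of square zero, and it
contributes nothing to the expected value of the inverse. Condition (1) is
used just once, and the same calculation covers every $c_{1}$, including zero.

The earlier work closest to our approach is another paper of Franz
\cite[Section 3]{Fr2}, which reduces selfadjoint variables to a model on an
$L^{2}$ space and verifies explicit integral formulas for resolvents in that
model. The device of splitting a resolvent into its mean and a centered part
comes from free probability; see \cite{Haa}. The substitution
$x_{1}=c_{1}+a$ and the rearrangement (\ref{eq:w}) already occur, for
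$c_{1}=1$, in \cite{Fr1}. Our contribution is the factorization, obtained
directly from the definition of independence.

\section{Factorization of the Resolvent}

We work in the algebra $\mathfrak{A}[[z]]$ of formal power series in a central
variable $z$, where every series with constant term $1$ is invertible. The
functional $\varphi$ is applied to each coefficient, and it is then linear over
$\mathbb{C}[[z]]$. Conditions (1) and (2) are multilinear, so they remain true
for series with coefficients in the respective algebras. For $\mu=\mu_{x}$, set
\[
\psi_{\mu}(z)=\varphi\big((1-zx)^{-1}\big)-1=\sum_{n\ge1}\mu(X^{n})z^{n},
\qquad\eta_{\mu}=\frac{\psi_{\mu}}{1+\psi_{\mu}}.
\]
Here is Bercovici's theorem.

\begin{thm}\label{thm:main}
Let $c_{1},c_{2}\in\mathbb{C}$, and let $x_{1},x_{2}\in\mathfrak{A}$ be such
that $x_{1}-c_{1}$ and $x_{2}-c_{2}$ are monotonically independent. The
distributions $\mu_{1},\mu_{2},\mu$ of $x_{1},x_{2},x_{1}x_{2}$ satisfy
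\[
\eta_{\mu}(z)=\eta_{\mu_{1}}(w),\quad\text{where}\quad
w=\begin{cases}
\eta_{\mu_{2}}(c_{1}z)/c_{1} & \text{if }c_{1}\ne0,\\
\eta_{\mu_{2}}'(0)z & \text{if }c_{1}=0.
\end{cases}
\]
\end{thm}

\begin{proof}
Let $\mathfrak{A}_{j}$ be spanned by the positive powers of $x_{j}-c_{j}$, and
put
\[
a=x_{1}-c_{1},\quad r=(1-c_{1}zx_{2})^{-1},\quad t=\varphi(zx_{2}r),\quad
h=zx_{2}r-t.
\]
The series $r$ and $h$ have coefficients in $\mathbb{C}1+\mathfrak{A}_{2}$, and
$\varphi(h)=0$. Hence $aha=0$ by (1). Since
$(1-zx_{1}x_{2})r=1-azx_{2}r=1-ta-ah$, it follows that
\begin{equation}\label{eq:factor}
1-zx_{1}x_{2}=(1-ah)(1-ta)(1-c_{1}zx_{2}).
\end{equation}
The first factor has inverse $1+ah$, because $(ah)^{2}=0$. With
$s=(1-ta)^{-1}$, we therefore have
\[
(1-zx_{1}x_{2})^{-1}=rs+r(sa)h.
\]
Both $s-1$ and $sa$ have coefficients in $\mathfrak{A}_{1}$. By (2), the two
terms on the right have expected values $\varphi(r)\varphi(s)$ and $0$, so that
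$1+\psi_{\mu}(z)=\varphi(r)\varphi(s)$.

Finally, $\varphi(r)=1+c_{1}t$ and $w=t/(1+c_{1}t)$, because
$c_{1}t=\psi_{\mu_{2}}(c_{1}z)$, while $t=\varphi(x_{2})z=\eta_{\mu_{2}}'(0)z$
when $c_{1}=0$. Thus
\begin{equation}\label{eq:w}
\varphi(r)s=(1+c_{1}t)(1+c_{1}t-tx_{1})^{-1}=(1-wx_{1})^{-1}.
\end{equation}
Applying $\varphi$ gives $\psi_{\mu}(z)=\psi_{\mu_{1}}(w)$, and hence
$\eta_{\mu}(z)=\eta_{\mu_{1}}(w)$.
\end{proof}

Since $\eta_{\mu}$ determines $\mu$, the proof also shows that $\mu$ depends
only on $\mu_{1},\mu_{2}$ and $c_{1}$, as the definition of
$\circlearrowright$ requires. Taking $c_{1}=1$ and $c_{1}=\mu_{1}(X)$, we
recover the formulas for the two operations on $\mathfrak{M}$.

\begin{cor}
Let $\mu_{1},\mu_{2}\in\mathfrak{M}$ and $\alpha=\mu_{1}(X)$. Then
\[
\eta_{\mu_{1}\circlearrowright\mu_{2}}=\eta_{\mu_{1}}\circ\eta_{\mu_{2}},
\qquad
\eta_{\mu_{1}\circlearrowright_{0}\mu_{2}}(z)=\begin{cases}
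\eta_{\mu_{1}}\big(\eta_{\mu_{2}}(\alpha z)/\alpha\big) & \text{if }\alpha\ne0,\\
\eta_{\mu_{1}}\big(\mu_{2}(X)z\big) & \text{if }\alpha=0.
\end{cases}
\]
\end{cor}

The definition of $\circlearrowright$ also presupposes that suitable variables
exist for all $\mu_{j}$ and $c_{j}$. This plays no part in the proof above,
but we recall the reason, which is an algebraic form of a construction of
Muraki \cite{Mu2}. Let $\mathfrak{A}$ consist of all linear operators on
$\mathbb{C}[X,Y]$, with $\varphi(T)=(\mu_{1}\otimes\mu_{2})(T1)$, and identify
polynomials with multiplication operators. Define
\[
P(X^{m}Y^{n})=\mu_{2}(Y^{n})X^{m},\qquad x_{1}=c_{1}+(X-c_{1})P,\qquad x_{2}=Y.
\]
The operator $P$ commutes with $X$, and it satisfies $Pq(Y)P=\mu_{2}(q)P$ and
$\varphi(PT)=\varphi(TP)=\varphi(T)$ for all polynomials $q$ and operators $T$.
These relations give (1), (2), and $\mu_{x_{j}}=\mu_{j}$.

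\section{Bounded Variables and Sums}

We conclude with two further uses of the factorization. Since
(\ref{eq:factor}) is a finite identity, it also applies to complex numbers $z$
which need not be small, and no analytic continuation is required.

\begin{prop}
Let $\varphi$ be a state on a unital $C^{*}$-algebra $\mathfrak{A}$, let
$\mathfrak{A}_{1},\mathfrak{A}_{2}$ be monotonically independent
$C^{*}$-subalgebras, and let $x_{j}-c_{j}\in\mathfrak{A}_{j}$ for $j=1,2$.
Suppose that $z\in\mathbb{C}$ is such that $r=(1-c_{1}zx_{2})^{-1}$ exists and
$\varphi(r)\ne0$, and put $w=\varphi(zx_{2}r)/\varphi(r)$. Then
$1-zx_{1}x_{2}$ is invertible if and only if $1-wx_{1}$ is, and in that case
the two inverses have the same expected value.
\end{prop}

\begin{proof}
Define $a,t,h$ as before. The $C^{*}$-algebras $\mathbb{C}1+\mathfrak{A}_{j}$
are closed under taking inverses in $\mathfrak{A}$. Thus
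$r,h\in\mathbb{C}1+\mathfrak{A}_{2}$, and (\ref{eq:factor}) holds. Its outer
factors are invertible, and its middle factor equals $\varphi(r)(1-wx_{1})$.
This proves the equivalence. When $s=(1-ta)^{-1}$ exists, it belongs to
$\mathbb{C}1+\mathfrak{A}_{1}$, so $sa$ and $s-1=tsa$ belong to
$\mathfrak{A}_{1}$. The expected value is then calculated as in Theorem
\ref{thm:main}.
\end{proof}

Muraki's formula for sums \cite{Mu2} is obtained in the same way. Return to
formal series, let $x_{1},x_{2}$ be monotonically independent, and put
$r=(1-zx_{2})^{-1}$, $t=z\varphi(r)$, and $h=zr-t$. Then $x_{1}hx_{1}=0$, and
consequently
\[
1-z(x_{1}+x_{2})=(1-x_{1}h)(1-tx_{1})(1-zx_{2}).
\]
By (2), the inverse of this product has expected value
$\varphi(r)\varphi((1-tx_{1})^{-1})$. After multiplication by $z$, this says
that $g_{x_{1}+x_{2}}=g_{x_{1}}\circ g_{x_{2}}$, where
$g_{x}(z)=z\varphi((1-zx)^{-1})$ is the Cauchy transform of $\mu_{x}$ at $1/z$.

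\end{document}
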